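\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb,mathrsfs}
\usepackage[margin=2.8cm]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defin}[thm]{Definition}
\newtheorem*{rem}{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\ind}{\operatorname{ind}}
\newcommand{\diag}{\operatorname{diag}}

\begin{document}

\title{\textbf{Non-existence of finite-dimensional attractors for the
Navier--Stokes equations in the plane}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We construct two smooth stationary solutions of the Navier--Stokes equations
in $\R^2$ with infinitely many unstable eigenvalues. One is driven by a
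compactly supported force, and the other has finite energy. In both cases no
finite-dimensional attractor exists, even in the local topology.

\smallskip\noindent\textbf{Keywords.} Navier--Stokes equations, unbounded
domains, attractors, instability index, Rankine vortex
\end{abstract}

\section{Introduction}

The idea that a steadily forced viscous flow is eventually governed by finitely
many degrees of freedom goes back to Hopf \cite{Hopf}. For the two-dimensional
Navier--Stokes system
\begin{equation}\label{NS}
\begin{cases}
\partial_t u+(u,\nabla)u+\nabla P=\nu\Delta u+g(x),\\
\operatorname{div}u=0,\quad u(0)=u_0
\end{cases}
\end{equation}
in a bounded domain this is a theorem: there is a global attractor, and its
fractal dimension is finite \cite{BV,CF,T}. The theorem was extended to
channel-like domains in \cite{Abergel,Babin}, and to all domains in which the
Poincar\'e inequality holds in \cite{Rosa}.

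In the whole plane the Poincar\'e inequality fails. It can be replaced by a
friction term $\gamma u$, $\gamma>0$, on the left-hand side of \eqref{NS}. The
damped system has a global attractor $\mathscr A_\gamma$ in $L^2(\R^2)$, and it
is proved in \cite{IPZ} that
\begin{equation}\label{damped}
\dim_F\mathscr A_\gamma\le\frac1{16\sqrt3}\,
\frac{\|g\|^2_{\dot H^{-1}}}{\gamma\nu^3}\,.
\end{equation}
This estimate gives nothing for $\gamma=0$, and the problem of attractors for
\eqref{NS} in $\R^2$ has remained open; see, for example, the introductions of
\cite{IPZ,WKM}.

The problem has to be stated with some care. The scaling of \eqref{NS} preserves
the energy, so even for $g=0$ bounded sets are not attracted uniformly in the
norm of $L^2(\R^2)$. In that case, however, the origin attracts them in
$L^2_{\rm loc}$. The natural question is therefore the following.
\emph{Given a smooth decaying force, is there a finite-dimensional set that
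attracts the solutions of \eqref{NS} in $\R^2$, at least locally in space and
for compact sets of initial data?}

A necessary condition is that every stationary solution $U$ has finitely many
unstable eigenvalues $\lambda_j$. The known methods do not decide whether this
is so. The trace estimate based on the Lieb--Thirring inequality
\cite{Lieb,IPZ} bounds the sum $\sum\re\lambda_j$ by
$c\nu^{-1}\|\nabla U\|_{L^2}^2$, but does not bound the number of its terms. In
the opposite direction, flows with any prescribed number of unstable modes are
obtained in \cite{KISZ} by placing many unstable vortices far apart. There each
new mode costs a fixed amount of energy, which cannot be reduced by scaling.

In this work we answer the question in the negative. From now on $\nu=1$, which
is no loss of generality.

\medskip

In section~2 we recall why an attracting set must contain the unstable
manifolds of a stationary solution. In section~3 we reduce the eigenvalue
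problem for a circular flow, in the first angular harmonic, to a system of three
ordinary differential equations.

The first main result is proved in section~4. It concerns the Rankine vortex
\begin{equation}\label{Rankine}
U_R(x)=\mu_*\frac{x^\perp}{\max(1,|x|^2)},\qquad \mu_*=12\sqrt2,
\qquad x^\perp=(-x_2,x_1).
\end{equation}
A slight mollification of $U_R$ is a stationary solution of \eqref{NS} with a
force $g\in C_0^\infty(\R^2)$. We show that it has the unstable eigenvalues
\begin{equation}\label{geometric}
\lambda_n=\Lambda e^{-\sqrt2\pi n}(1+o(1)),\quad n\to\infty,
\qquad \Lambda\ne0,\quad|\arg\Lambda|<1.
\end{equation}
Hence every attracting set has infinite topological dimension. For the same
fixed force the left-hand side of \eqref{damped} tends to infinity as
$\gamma\to0^+$. The geometric law \eqref{geometric} resembles the Efimov effect
in quantum mechanics \cite{Efimov}. It contrasts with the stability of the
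freely decaying Oseen vortex at every Reynolds number \cite{GW}.

The vortex \eqref{Rankine} has non-zero circulation, so its energy diverges
logarithmically. The second main result, proved in section~5, covers the
classical phase space $L^2(\R^2)$. We construct a stationary solution with
infinitely many unstable eigenvalues such that
\begin{equation}\label{finite}
U\in H^\infty(\R^2),\qquad g=-\Delta U,\qquad g(x)=o(|x|^{-3})
\ \text{ as }|x|\to\infty.
\end{equation}
In particular, $g\in\dot H^s$ for all $s\ge-2$.

Both proofs rest on the complex exponents $\sqrt{j^2+ij\mu}$ produced by the far
field $\mu x^\perp/|x|^2$. They were used in \cite{HW} for the stationary
exterior problem. Bessel functions of these orders were used in
\cite{Maekawa,Higaki} to study the stability of small rotating flows outside an
obstacle. For non-selfadjoint Schr\"odinger operators, accumulating eigenvalues
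were found by Pavlov \cite{Pavlov}. The scheme of section~5, in which remote
small perturbations add one eigenvalue at a time, was used for such operators by
B\"ogli \cite{Bogli}.

Finally, the Appendix in section~6 shows that a circular flow with a rigidly
rotating core and compactly supported vorticity can have infinitely many
unstable eigenvalues only for special non-zero values of the circulation. This
is why we give two examples rather than one. We do not address the existence of
infinite-dimensional attractors for \eqref{NS}.

\section{Unstable manifolds and attracting sets}

Let $H$ be the space of divergence-free vector fields in $L^2(\R^2)$ and let
$\Pi$ be the orthogonal projection onto $H$. By a \emph{vortex} we mean a smooth
real field $U=\Omega(|x|)x^\perp$ that tends to zero at infinity together with
all its derivatives. Since $(U,\nabla)U=-\Omega^2x$ is a gradient, $U$ is a
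stationary solution of \eqref{NS} with $g=-\Delta U$. The difference $v=u-U$
satisfies
\begin{equation}\label{pert}
\partial_tv=L_Uv+B(v),
\end{equation}
where
$$
L_Uv=\Delta v-\Pi\bigl((U,\nabla)v+(v,\nabla)U\bigr),\qquad
B(v)=-\Pi(v,\nabla)v.
$$
As $U\in W^{1,\infty}$, the usual energy estimates \cite{T} show that
\eqref{pert} is globally well posed in $H$. Thus \eqref{NS} defines a semigroup
$S(t)$ in the phase space $U+H$, which is $H$ itself if $U$ has finite energy.

The operator $L_U$, with domain $H\cap H^2$, is a relatively compact
perturbation of $\Delta$. It therefore generates an analytic semigroup, and its
spectrum outside $(-\infty,0]$ consists of isolated eigenvalues of finite
algebraic multiplicity. The eigenvalues with $\re\lambda>0$ are called
\emph{unstable}. They form a bounded set and can accumulate only at $0$. We
denote their total multiplicity by $\ind U$.

We shall use the following consequence of the perturbation theory of isolated
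eigenvalues \cite[Ch.~IV, \S3]{Kato}.

\smallskip\noindent\textbf{(P)}
\emph{If $L_U$ has an eigenvalue in an open disc contained in
$\{\re\lambda>0\}$, then so does $L_{U'}-\gamma$, provided that $U'$ is a vortex
and $\|U'-U\|_{W^{1,\infty}}+|\gamma|$ is small enough.}

\begin{defin}
A set $\mathscr A\subset L^2_{\rm loc}(\R^2)$ is \emph{attracting} if it is
closed in $L^2_{\rm loc}$ and, for every compact $K\subset U+H$,
$$
\sup_{u_0\in K}\operatorname{dist}_{L^2_{\rm loc}}(S(t)u_0,\mathscr A)\to0
\quad\text{as }t\to\infty.
$$
\end{defin}

Neither invariance nor compactness of $\mathscr A$ is required. The definition
covers global attractors in $U+H$, as well as locally compact attractors in
larger phase spaces, such as the uniformly local ones. The next statement is the
classical unstable manifold argument \cite{BV,Henry}. We give the proof because
the spectrum of $L_U$ has no gap at the imaginary axis.

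\begin{prop}\label{P:unst}
If $\ind U\ge n$, then every attracting set contains a homeomorphic copy of the
closed $n$-dimensional ball. In particular, if $\ind U=\infty$, then every
attracting set has infinite topological, Hausdorff and fractal dimension.
\end{prop}

\begin{proof}
Choose $\sigma>0$ such that the line $\re\lambda=\sigma$ misses the spectrum of
$L=L_U$ and the spectral projection $Q_+$ for $\{\re\lambda>\sigma\}$ has rank
at least $n$. This rank is finite. Let $Q_-=I-Q_+$ and
$\mathcal X=H\cap H^{3/2}$. For some $\delta>0$ we have
$$
\aligned
\|e^{tL}Q_+\|_{H\to\mathcal X}&\le Ce^{(\sigma+\delta)t},&&t\le0,\\
\|e^{tL}Q_-\|_{H\to\mathcal X}&\le C(1+t^{-3/4})e^{(\sigma-\delta)t},&&t>0.
\endaligned
$$
Moreover, $B$ is a bounded quadratic map from $\mathcal X$ to $H$. Let $\xi$
range over a small closed ball in the real space $Q_+H$. By the contraction
principle, the equation
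$$
v(t)=e^{tL}\xi-\int_t^0e^{(t-t')L}Q_+B(v(t'))\,dt'
+\int_{-\infty}^te^{(t-t')L}Q_-B(v(t'))\,dt',\quad t\le0,
$$
has a unique small solution $v_\xi$ in the norm
$\sup_{t\le0}e^{-\sigma t}\|v(t)\|_{\mathcal X}$, and $v_\xi$ depends
continuously on $\xi$. It solves \eqref{pert}, and $Q_+v_\xi(0)=\xi$.

The set $K$ consisting of $U$ and all the points $U+v_\xi(t)$, $t\le0$, is
compact, and $K\subset S(t)K$ for all $t\ge0$. Hence every attracting set
contains $K$. The map $\xi\mapsto U+v_\xi(0)$ is a continuous injection of a
compact ball into $L^2_{\rm loc}$, so it is a homeomorphism onto its image.
\end{proof}

The same proof applies to the damped system, with $L_U-\gamma$ in place of
$L_U$.

\section{The eigenvalue problem}

We use polar coordinates $(r,\theta)$ and set $s=\ln r$. A prime denotes $d/dr$
and a dot denotes $d/ds$. The \emph{profile} of a vortex is the function
$\mu(s)=r^2\Omega(r)$, so that
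$$
U(x)=\mu(\ln|x|)\,\frac{x^\perp}{|x|^2}\,.
$$
In this section we assume that, for some constants $\Omega_0$ and $\mu_\infty$,
\begin{equation}\label{class}
\Omega=\Omega_0\ \text{ for small }r,\qquad
\mu=\mu_\infty\ \text{ for large }r.
\end{equation}
We write $k=\sqrt\lambda$ and always take principal branches of powers and
logarithms.

\medskip\noindent\textbf{Reduction of order.}
We look for an eigenfunction of the form
\begin{equation}\label{ansatz}
v=\nabla^\perp\bigl(\phi(r)(x_1+ix_2)\bigr),\qquad
\nabla^\perp=(-\partial_{x_2},\partial_{x_1}).
\end{equation}
Its radial component is $-i\phi e^{i\theta}$, and its vorticity is
$w(r)e^{i\theta}$, where
$$
w=r^{-2}M',\qquad M:=r^3\phi'.
$$
Since $(\operatorname{curl}U)'=r^{-2}(r^3\Omega')'$, the curl of the equation
$L_Uv=\lambda v$ reads
\begin{equation}\label{vort}
\lambda w=w''+\frac{w'}r-\frac w{r^2}-i\Omega w+\frac{i\phi}{r^2}(r^3\Omega')'.
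\end{equation}
After multiplication by $r^2$, equation \eqref{vort} is the derivative of
\begin{equation}\label{integrated}
\lambda M=M''-\frac3rM'-i\Omega M+ir^3\Omega'\phi.
\end{equation}
This first integral expresses the conservation of momentum.

We set $h=r^2\phi$ and use $r^3\Omega'=\dot\mu-2\mu$. Then $\dot h=2h+M$, and
\eqref{integrated} becomes
$$
\lambda e^{2s}M=\ddot M-4\dot M-i\mu M+i(\dot\mu-2\mu)h.
$$
The substitution $N=\dot M+i\mu h$ removes the derivative of $\mu$ and gives a
system for $y=(h,M,N)^T$:
\begin{equation}\label{system}
\dot y=\begin{pmatrix}2&1&0\\-i\mu&0&1\\0&2i\mu+\lambda e^{2s}&4\end{pmatrix}y.
\end{equation}

If $\lambda=0$ and $\mu$ equals a real constant $m$, the characteristic
polynomial of this matrix is $p\bigl((p-2)(p-4)-im\bigr)$. Its roots are simple,
and we label them by their values at $m=0$:
\begin{equation}\label{roots}
p_0=0,\quad p_2=3-\zeta,\quad p_4=3+\zeta,\qquad \zeta=\zeta(m)=\sqrt{1+im}.
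\end{equation}
The right and left eigenvectors for a root $p$ are
\begin{equation}\label{vectors}
e_p(m)=\bigl(1,\ p-2,\ p(p-2)+im\bigr)^T,\qquad
f_p(m)=\bigl(p(p-4)-2im,\ p-4,\ 1\bigr).
\end{equation}
The value $\mu_*$ in \eqref{Rankine} is the one at which $p_0$ and $p_2$ have
the same real part:
\begin{equation}\label{zeta}
\zeta(\mu_*)=3+2i\beta,\qquad p_2=-2i\beta,\qquad\beta:=\sqrt2.
\end{equation}

\medskip\noindent\textbf{Regular and decaying solutions.}
For small $r$ equation \eqref{integrated} is
\begin{equation}\label{core}
M''-\frac3rM'=\kappa^2M,\qquad\kappa^2=\lambda+i\Omega_0.
\end{equation}
It has the solution
$$
M_0(r)=\kappa^{-2}r^2I_2(\kappa r)=r^4/8+\dots,
$$
which is entire in $\lambda$. Here and below $I_\zeta$ and $K_\zeta$ are the
modified Bessel functions. We call a solution of \eqref{system} \emph{regular}
if $M$ is a constant multiple of $M_0$ for small $r$. Then $\phi$ is an analytic
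function of $r^2$ near $0$.

For large $r$ equation \eqref{vort} is the modified Bessel equation of order
$\zeta=\zeta(\mu_\infty)$. For $\re\lambda>0$ we put there
\begin{equation}\label{decaying}
w=cK_\zeta(kr),\quad M=-\int_r^\infty\rho^2w(\rho)\,d\rho,\quad
\phi=-\int_r^\infty\rho^{-3}M(\rho)\,d\rho,\qquad c\ne0.
\end{equation}
The two sides of \eqref{integrated} then differ by a constant, which is zero
because both sides vanish at infinity. Thus \eqref{decaying} extends to a
solution of \eqref{system} on the whole line. We call it the \emph{decaying}
solution.

\begin{lem}\label{L:eig}
Let $\re\lambda>0$. If the decaying solution is regular, then $\lambda$ is an
eigenvalue of $L_U$.
\end{lem}

\begin{proof}
The field \eqref{ansatz} is non-zero, smooth in $\R^2$, and decays exponentially
with all its derivatives. By \eqref{vort}, the field $L_Uv-\lambda v$ has zero
curl. It is also divergence-free and square integrable, so it vanishes.
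\end{proof}

\section{A compactly supported force}

Let $U_\delta$ be the convolution of the Rankine vortex \eqref{Rankine} with a
smooth radial probability density supported in $\{|x|\le\delta\}$, where
$\delta<1/2$. The components of $U_R$ are harmonic off the unit circle, so
$U_\delta=U_R$ outside the annulus $1-\delta\le|x|\le1+\delta$. Therefore
$U_\delta$ is a vortex satisfying \eqref{class} with
$\Omega_0=\mu_\infty=\mu_*$, and the force $g=-\Delta U_\delta$ is supported in
this annulus.

\begin{thm}\label{Th:Rankine}
For all sufficiently small $\delta>0$ the operator $L_{U_\delta}$ has a sequence
of eigenvalues of the form \eqref{geometric}. Consequently, for the force
$g=-\Delta U_\delta\in C_0^\infty(\R^2)$ every attracting set of \eqref{NS} is
infinite-dimensional.
\end{thm}

\begin{proof}
For a solution $y$ of \eqref{system} we consider the Wronskian
$$
W_\lambda(y)=r^{-3}(M_0'M-M_0M').
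$$
By \eqref{core}, it is constant for $r\le1-\delta$, and it vanishes exactly when
$y$ is regular. We evaluate it at $r=1/2$ and solve \eqref{system} on
$1/2\le r\le2$. This represents $W_\lambda(y)$ as a linear function of
$y|_{r=2}$, with coefficients that are entire in $\lambda$.

We first find the behaviour of the decaying solution $y_\lambda$ as
$\lambda\to0$, $\re\lambda>0$. Let $\zeta$ and $p=p_2$ be as in \eqref{zeta},
and let
$$
\mathcal K(z)=\frac{2^{1-\zeta}}{\Gamma(\zeta)}z^\zeta K_\zeta(z),
\qquad\text{so that }\ \mathcal K(z)\to1\ \text{ as }z\to0.
$$
We normalize \eqref{decaying} by $w=pr^{-\zeta}\mathcal K(kr)$ for $r\ge2$. Then
$\dot M=pr^p\mathcal K(kr)$, and integration by parts gives
\begin{equation}\label{Mexact}
M(r)=r^p\mathcal K(kr)+k^{-p}\int_{kr}^\infty z^p\frac{d\mathcal K}{dz}\,dz,
\qquad
z^p\frac{d\mathcal K}{dz}=-\frac{2^{1-\zeta}}{\Gamma(\zeta)}z^3K_{\zeta-1}(z).
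\end{equation}
In the sector $|\arg z|\le\pi/4$ the integrand is $O(|z|)$ at zero and
exponentially small at infinity. We use the formula \cite[13.21\,(8)]{Watson}
$$
\int_0^\infty z^{a-1}K_b(z)\,dz=2^{a-2}\,
\Gamma\Bigl(\frac{a-b}2\Bigr)\Gamma\Bigl(\frac{a+b}2\Bigr),
\qquad\re a>|\re b|,
$$
with $a=4$ and $b=\zeta-1$. It gives
$$
\int_0^\infty z^p\frac{d\mathcal K}{dz}\,dz=-2^pG,\qquad
G:=\frac{\Gamma(1-i\beta)\Gamma(3+i\beta)}{\Gamma(3+2i\beta)}\,.
$$
Since $p$ is purely imaginary, \eqref{Mexact} shows that $M$ is bounded
uniformly in $r\ge2$ and $\re\lambda>0$. For fixed $r$ and $\lambda\to0$,
$$
M=r^p-G(\lambda/4)^{i\beta}+o(1),\qquad\dot M=pr^p+o(1).
$$
By dominated convergence, the expansion of $M$ can be inserted into the integral
for $\phi$ in \eqref{decaying}. We obtain
$$
y_\lambda=Y_p-G(\lambda/4)^{i\beta}Y_0+o(1)\quad\text{at }r=2.
$$
Here $Y_q$, $q\in\{0,p\}$, is the solution of \eqref{system} with $\lambda=0$
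that equals $r^qe_q(\mu_*)/(q-2)$ for $r\ge1+\delta$; its second component there
is $M=r^q$. Setting $d_q=W_0(Y_q)$, we arrive at
\begin{equation}\label{Evans}
W_\lambda(y_\lambda)=d_p-d_0G(\lambda/4)^{i\beta}+o(1)
\quad\text{as }\lambda\to0,\ \re\lambda>0.
\end{equation}

Next, we claim that for small $\delta$
\begin{equation}\label{Z}
d_0\ne0\quad\text{and}\quad\frac14<|Z|<4,\qquad Z:=\frac{d_p}{d_0G}\,.
\end{equation}
As $\delta\to0$, the coefficients of \eqref{system} converge uniformly on
$1/2\le r\le2$. It is therefore enough to check \eqref{Z} for the profile
$\mu=\mu_*\min(r^2,1)$ of $U_R$. This profile is continuous, so $M$ and
$\dot M=N-i\mu h$ are continuous, and the Wronskian can be evaluated at $r=1$:
$$
d_q=M_0'(1)-qM_0(1)=\kappa^{-1}I_1(\kappa)-q\kappa^{-2}I_2(\kappa),
\qquad\kappa^2=i\mu_*.
$$
Let $j_n$ be the positive zeros of the Bessel function $J_1$. The product
formula $I_1(\kappa)=\frac\kappa2\prod_n(1+\kappa^2/j_n^2)$, see
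\cite[15.41]{Watson}, shows that $d_0\neq0$. Its logarithmic derivative gives
$$
\frac{I_2(\kappa)}{\kappa I_1(\kappa)}=\sum_{n=1}^\infty\frac2{j_n^2+\kappa^2}\,.
$$
For purely imaginary $\kappa^2$ the modulus of this sum does not exceed its
value at $\kappa=0$, which is $1/4$. Hence
$$
\Bigl|\frac{d_p}{d_0}-1\Bigr|\le\frac{|p|}4=\frac1{\sqrt2}\,.
$$
On the other hand, $|\Gamma(1+ix)|^2=\pi x/\sinh\pi x$ for real $x$, and so
$$
|G|^2=\frac{(1+\beta^2)(4+\beta^2)}{(1+4\beta^2)(4+4\beta^2)}\,
\pi\beta\coth\pi\beta=\frac{\pi\sqrt2}6\coth(\pi\sqrt2)=0.74\dots
$$
Thus $0.8<|G|<1$ and $0.29<|Z|<2.14$, which proves \eqref{Z}.

Finally, we pass to the variable $\xi=\ln(\lambda/4)$ in the strip
$|\im\xi|<\pi/2$. The left-hand side of \eqref{Evans} is analytic there. Its
main term $d_0G(Z-e^{i\beta\xi})$ has period $2\pi/\beta=\sqrt2\pi$ and has the
simple zeros
$$
\xi_n=\frac{\arg Z-2\pi n-i\ln|Z|}\beta,\qquad
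|\im\xi_n|<\frac{\ln4}{\sqrt2}<1.
$$
By Rouch\'e's theorem, $W_\lambda(y_\lambda)$ vanishes at points $\xi_n+o(1)$,
$n\to+\infty$. Lemma~\ref{L:eig} now gives \eqref{geometric} with
$\Lambda=4e^{\xi_0}$. The last assertion follows from
Proposition~\ref{P:unst}.
\end{proof}

The theorem also shows that the dimension in \eqref{damped} admits no bound
independent of $\gamma$, however smooth and well localized the force may be.

\begin{cor}
For the force $g$ of Theorem~\ref{Th:Rankine}, the global attractors
$\mathscr A_\gamma\subset H$ of the damped system satisfy
$\dim_F\mathscr A_\gamma\to\infty$ as $\gamma\to0^+$.
\end{cor}

\begin{proof}
The damped system has the stationary solution
$$
U^\gamma=(\gamma-\Delta)^{-1}g=U_\delta-\gamma(\gamma-\Delta)^{-1}U_\delta,
$$
which is a vortex and belongs to $H$. The operator $\gamma(\gamma-\Delta)^{-1}$
is the convolution with the probability density
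$\frac\gamma{2\pi}K_0(\sqrt\gamma|x|)$, whose mass in any fixed disc tends to
zero with $\gamma$. Since $U_\delta$ and $\nabla U_\delta$ vanish at infinity,
$U^\gamma\to U_\delta$ in $W^{1,\infty}$. By (P), the number of unstable
eigenvalues of $L_{U^\gamma}-\gamma$ tends to infinity. It remains to apply
Proposition~\ref{P:unst}.
\end{proof}

\section{A flow of finite energy}

\begin{thm}\label{Th:energy}
There is a real function $\mu\in H^\infty(\R)$, vanishing for $s\le-1$, such
that the vortex $U$ with profile $\mu$ satisfies \eqref{finite} and
$\ind U=\infty$. Consequently, for $g=-\Delta U$ every attracting set of the
semigroup generated by \eqref{NS} in $H$ is infinite-dimensional.
\end{thm}

We note that $\|U\|^2_{L^2(\R^2)}=2\pi\|\mu\|^2_{L^2(\R)}$. The proof uses the
fact that a plateau of $\mu$ of small height $m$ and length about $2\pi/m$ has
energy $O(m)$, and yet reverses the sign of the mode $e^{p_2s}$ relative to the
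free mode $e^{2s}$. We shall place such a plateau far away from a vortex that
has a resonance at $\lambda=0$. This creates an unstable eigenvalue, and the
resonance can be preserved, so the step can be repeated.

Let $\mathcal P$ be the set of real functions in $C_0^\infty(\R)$ supported in
$[-1,\infty)$. Profiles in $\mathcal P$ satisfy \eqref{class} with
$\Omega_0=\mu_\infty=0$.

\medskip\noindent\textbf{Transfer matrix.}
Where $\mu=0$, a solution of \eqref{system} is determined by its first component
$h$. For $\re\lambda>0$ three solutions are $krK_1(kr)$, $rI_1(kr)$ and $r^2$.
The first is the decaying one, and the other two are regular. We set
$$
h_2=\frac{2rI_1(kr)}k,\qquad h_4=\frac{8(h_2-r^2)}\lambda,\qquad
h_0=krK_1(kr)-\frac14\lambda\ln\lambda\;h_2.
$$
The function $zK_1(z)-zI_1(z)\ln z$ is entire in $z^2$ and equals $1$ at $z=0$.
Hence the functions $h_j(\lambda,s)$, $j=0,2,4$, are entire in $\lambda$, and
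$$
h_j(0,s)=e^{js},\qquad h_j(\lambda,s)\sim e^{js}\ \text{ as }s\to-\infty.
$$
They therefore form a basis of solutions for every $\lambda\in\mathbb C$.

For $\mu\in\mathcal P$ we define the matrix $T(\mu,\lambda)$, with indices
$0,2,4$, as follows. The solution of \eqref{system} with $h=h_j$ to the right of
$\operatorname{supp}\mu$ has $h=T_{0j}h_0+T_{2j}h_2+T_{4j}h_4$ to the left of
it. This matrix is entire in $\lambda$. For profiles supported in a fixed
interval it depends smoothly on $\mu$ in the uniform norm. To the left of the
support, the decaying solution has the coefficients
\begin{equation}\label{tj}
t_j(\mu,\lambda)=T_{j0}(\mu,\lambda)+\frac14\lambda\ln\lambda\;T_{j2}(\mu,\lambda).
\end{equation}
By Lemma~\ref{L:eig}, \emph{every zero of $t_0(\mu,\cdot)$ with $\re\lambda>0$
is an unstable eigenvalue}.

Let $a>0$, $\varepsilon=e^{-2a}$ and $\lambda=\varepsilon z$. The explicit
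formulas give
$$
\aligned
h_2(z,s-a)&=\varepsilon h_2(\lambda,s),\qquad
h_4(z,s-a)=\varepsilon^2h_4(\lambda,s),\\
h_0(z,s-a)&=h_0(\lambda,s)-\tfrac12a\varepsilon z\,h_2(\lambda,s).
\endaligned
$$
Now let $\mu,\eta\in\mathcal P$, and let $a$ be so large that the support of
$\eta(\cdot-a)$ lies to the right of that of $\mu$. Between the two supports,
the decaying solution for the profile $\mu+\eta(\cdot-a)$ is
$\sum_jt_j(\eta,z)h_j(z,s-a)$. Therefore
\begin{equation}\label{compose}
t_0\bigl(\mu+\eta(\cdot-a),\varepsilon z\bigr)
=b_0t_0+\varepsilon b_2\bigl(t_2-\tfrac12az\,t_0\bigr)+\varepsilon^2b_4t_4,
\end{equation}
where on the right-hand side $b_j=T_{0j}(\mu,\varepsilon z)$ and
$t_j=t_j(\eta,z)$.

\begin{defin}
A profile $\mu\in\mathcal P$ is \emph{critical} if $T_{00}(\mu,0)=0$,
$T_{02}(\mu,0)\ne0$, and there are $\chi_1,\chi_2\in\mathcal P$ such that the map
$$
\R^2\ni\xi\mapsto T_{00}(\mu+\xi_1\chi_1+\xi_2\chi_2,0)\in\mathbb C
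$$
has an invertible differential at $\xi=0$.
\end{defin}

\medskip\noindent\textbf{Plateaus.}
The next lemma provides the starting point of the induction and the
perturbations used at each step.

\begin{lem}\label{L:plateau}
{\rm(i)} There exists a critical profile.

{\rm(ii)} For every $n\in\mathbb N$ and $\delta>0$ there is a smooth family
$\eta_\alpha\in\mathcal P$, $\alpha\in[3\pi/4,5\pi/4]$, supported in a common
bounded interval, such that $\|\eta_\alpha\|_{H^n}\le\delta$ and the entries of
$T(\eta_\alpha,0)$ satisfy
\begin{equation}\label{tau}
T_{00}\ne0,\qquad|\tau_\alpha-e^{i\alpha}|\le\frac14,\qquad\text{where}\quad
\tau_\alpha:=\frac{T_{00}T_{22}-T_{02}T_{20}}{T_{00}^2}\,.
\end{equation}
\end{lem}

\begin{proof}
Let $0<\delta_0<1$, and let $\vartheta:\R\to[0,1]$ be a smooth function that
equals $0$ for $s\le-\delta_0$ and $1$ for $s\ge0$. We consider the profiles
$$
\mu_{m,l}(s)=m\,\vartheta(s)\vartheta(l-s),\qquad m\in\R,\quad l>0.
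$$
For $\lambda=0$ system \eqref{system} has constant coefficients on $[0,l]$, and
its propagators across the two transition intervals do not depend on $l$. Hence
\begin{equation}\label{factor}
T(\mu_{m,l},0)=X(m)\,\diag\bigl(1,e^{-p_2l},e^{-p_4l}\bigr)\,
\widetilde X(m)\,\diag\bigl(1,e^{2l},e^{4l}\bigr).
\end{equation}
Here $X$ and $\widetilde X$ are smooth in $m$ and independent of $l$, and
$X(0)=\widetilde X(0)=I$. Let $V(m)$ be the matrix whose columns are the right
eigenvectors in \eqref{vectors}. For fixed $m$,
$$
X(m)\to V(0)^{-1}V(m),\qquad\widetilde X(m)\to V(m)^{-1}V(0)
\qquad\text{as }\delta_0\to0.
$$

(i) The rows of $V(m)^{-1}$ are non-zero multiples of the left eigenvectors
$f_p(m)$. For $m=\mu_*$ we find from \eqref{vectors} and \eqref{zeta} that
$$
\begin{array}{c|ccc}
 & f_0(0)e_p(m) & f_p(m)e_0(0) & f_p(m)e_2(0)\\ \hline
p=p_0 & 8+im & 8-2im & -2im\\
p=p_2 & 2im & -im & -8-16\sqrt2\,i
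\end{array}
$$
All these numbers are non-zero. The ratio of the third column to the second has
modulus less than $1$ in the first row and modulus $\sqrt2$ in the second row.
We can therefore fix $\delta_0$ so small that, at $m=\mu_*$, the numbers
$$
c_j=X_{0j}\widetilde X_{j0},\qquad
\sigma_j=\widetilde X_{j2}/\widetilde X_{j0},\qquad j=0,2,
$$
satisfy $c_0c_2\ne0$ and $\sigma_0\ne\sigma_2$.

Let $l_0$ tend to infinity along the multiples of $\pi/\beta$, and set
$$
m=\mu_*+\xi_1/l_0,\qquad l=l_0+\xi_2,\qquad\xi\in\R^2.
$$
Since $d\zeta/dm=i/(2\zeta)$, we have $e^{-p_2l}\to e^{A\xi}$ and
$e^{-p_4l}\to0$, where
$$
A\xi=\frac{i\xi_1}{2\zeta(\mu_*)}+2i\beta\xi_2.
$$
The coefficient of $\xi_1$ has non-zero real part, so $A:\R^2\to\mathbb C$ is a
linear isomorphism. By \eqref{factor},
$$
T_{00}\to c_0+c_2e^{A\xi},\qquad
e^{-2l}T_{02}\to c_0\sigma_0+c_2\sigma_2e^{A\xi}
$$
in $C^1$ on bounded sets of $\xi$. The first limit has a non-degenerate zero,
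and at this zero the second limit equals $c_0(\sigma_0-\sigma_2)\ne0$. Thus for
large $l_0$ the function $T_{00}$ has a non-degenerate zero at which
$T_{02}\ne0$. The corresponding profile is critical, with
$\chi_j=\partial\mu_{m,l}/\partial\xi_j$.

(ii) We take $\eta_\alpha=\mu_{m,l}$ with $l=2\alpha/m$ and let $m\to0^+$. Then
$\|\eta_\alpha\|_{H^n}^2=O(m)$, the matrices $X$ and $\widetilde X$ equal
$I+O(m)$, and $\zeta=1+im/2+O(m^2)$. Since $\re p_4>\re p_2>0$, formula
\eqref{factor} gives $T_{00}=1+O(m)$. By the Cauchy--Binet formula it also gives
$$
T_{00}T_{22}-T_{02}T_{20}=e^{(2-p_2)l}(1+O(m))
=e^{(\zeta-1)l}(1+O(m))=e^{i\alpha}+O(m).
$$
These estimates are uniform in $\alpha$, so a sufficiently small $m$ has all the
required properties.
\end{proof}

\medskip\noindent\textbf{Adding one eigenvalue.}

\begin{lem}\label{L:step}
Let $\mu$ be critical, $n\in\mathbb N$ and $\delta>0$. Then there is a critical
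profile $\tilde\mu$ with $\|\tilde\mu-\mu\|_{H^n}\le2\delta$ whose vortex has an
unstable eigenvalue of modulus less than $\delta$.
\end{lem}

\begin{proof}
We fix the family $\eta_\alpha$ from Lemma~\ref{L:plateau} and look for
$\tilde\mu$ in the form
$$
\tilde\mu=\mu_\xi+\eta_\alpha(\cdot-a),\qquad
\mu_\xi=\mu+\xi_1\chi_1+\xi_2\chi_2,
$$
where $a$ is large. As above, $\varepsilon=e^{-2a}$. We write
$b_j(\xi,\lambda)=T_{0j}(\mu_\xi,\lambda)$ and $t_j(z)=t_j(\eta_\alpha,z)$. All
the estimates below are uniform in $\alpha$ and in large $a$.

By \eqref{compose}, the condition $T_{00}(\tilde\mu,0)=0$ reads
$$
b_0(\xi,0)t_0(0)+\varepsilon b_2(\xi,0)t_2(0)+\varepsilon^2b_4(\xi,0)t_4(0)=0.
$$
Since $t_0(0)\ne0$ and $\mu$ is critical, for $\varepsilon=0$ this equation has
the non-degenerate solution $\xi=0$. By the implicit function theorem it has a
non-degenerate solution $\xi(\varepsilon,\alpha)=O(\varepsilon)$, which is
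continuous in $\alpha$. We take this $\xi$ from now on. For large $a$ we then
have $\|\tilde\mu-\mu\|_{H^n}\le2\delta$.

The functions $b_2(\xi,\varepsilon z)$ and $t_0(z)$ are bounded away from zero
in a small half-disc $\{|z|\le z_*,\ \re z\ge0\}$ that does not depend on $a$
and $\alpha$. Dividing \eqref{compose} by $\varepsilon b_2t_0$, we obtain there
\begin{equation}\label{F}
F(z):=\frac{t_0(\tilde\mu,\varepsilon z)}{\varepsilon b_2t_0}
=\frac{b_0}{\varepsilon b_2}-\frac{az}2+\frac{t_2}{t_0}
+\varepsilon\frac{b_4}{b_2}\frac{t_4}{t_0}\,,
\end{equation}
and $F(0)=0$ by the choice of $\xi$.

We expand the terms of \eqref{F} at $z=0$. The quotients $b_j/b_2$ are analytic
functions of $\varepsilon z$. Hence the increment of the first term is a bounded
multiple of $z$ plus $O(\varepsilon|z|^2)$. By \eqref{tj} and \eqref{tau},
$$
\frac{t_2(z)}{t_0(z)}-\frac{t_2(0)}{t_0(0)}
=\frac{\tau_\alpha}4z\ln z+C_\alpha z+O(|z|^2\ln^2|z|),
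$$
and $t_4/t_0$ has an expansion of the same form. Altogether,
\begin{equation}\label{Fexp}
F(z)=\frac z4\Bigl(\tilde\tau\ln z-2a+c+O(|z|\ln^2|z|)\Bigr),
\end{equation}
where $\tilde\tau=\tau_\alpha+O(\varepsilon)$ and $c=O(1)$ are independent of
$z$ and continuous in $\alpha$.

Comparing the coefficients of $z\ln z$ on the two sides of the identity
$t_0(\tilde\mu,\varepsilon z)=\varepsilon b_2t_0F$, we find that
$$
T_{02}(\tilde\mu,0)=b_2(\xi,0)\,t_0(0)\,\tilde\tau\ne0.
$$
Thus $\tilde\mu$ is critical for every $\alpha$, with the same $\chi_1$ and
$\chi_2$.

It remains to choose $\alpha$. The main part of the bracket in \eqref{Fexp} is
$\tilde\tau(\ln z-q)$, where
$$
q=\frac{2a-c}{\tilde\tau}=2a\bigl(\tau_\alpha^{-1}+o(1)\bigr),\qquad a\to\infty.
$$
By \eqref{tau}, $\re\tau_\alpha^{-1}$ is negative and bounded away from zero, so
$\re q\to-\infty$. Again by \eqref{tau}, $\im q$ has opposite signs at
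$\alpha=3\pi/4$ and at $\alpha=5\pi/4$. We choose $\alpha=\alpha(a)$ so that $q$
is real.

On the circle $|\ln z-q|=1$ we have $|\tilde\tau(\ln z-q)|\ge1/2$, while the
remainder in the bracket is $O(q^2e^q)=o(1)$. By Rouch\'e's theorem in the
variable $\ln z$, the function $F$ has a zero $z$ with $|\ln z-q|<1$. In
particular, $|\arg z|<1$. Hence $\lambda=\varepsilon z$ is an unstable
eigenvalue for $\tilde\mu$, and $|\lambda|<\delta$ if $a$ is large.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{Th:energy}]
For any smooth profile we have
\begin{equation}\label{deriv}
|\nabla^nU(x)|\le C_n|x|^{-1-n}\sum_{j=0}^n|\mu^{(j)}(\ln|x|)|.
\end{equation}
In particular, $\|U\|_{W^{1,\infty}}\le C\|\mu\|_{H^2}$ if $\mu$ vanishes for
$s\le-1$.

We start from a critical profile $\mu_0$ and apply Lemma~\ref{L:step}
repeatedly. This gives critical profiles $\mu_n$ with unstable eigenvalues
$\lambda_n$ such that
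$$
\|\mu_n-\mu_{n-1}\|_{H^{n+1}}\le2\delta_n,\qquad|\lambda_n|<\delta_n.
$$
The numbers $\delta_n$ are chosen along the way. Let $D_n$ be the open disc with
centre $\lambda_n$ and radius $\frac12\re\lambda_n$. By (P), there is $\rho_n>0$
such that $L_U$ has an eigenvalue in $D_n$ whenever the profile $\mu$ of the
vortex $U$ vanishes for $s\le-1$ and $\|\mu-\mu_n\|_{H^2}\le\rho_n$. We take
$$
\delta_n=2^{-n-1}\min(1,\rho_1,\dots,\rho_{n-1}).
$$
Then $\mu_n$ converges in every $H^j(\R)$ to a profile $\mu$, and
$\|\mu-\mu_n\|_{H^2}\le\rho_n$ for all $n\ge1$.

By \eqref{deriv}, the field $U$ with profile $\mu$ is a vortex and satisfies
\eqref{finite}. The operator $L_U$ has an eigenvalue in each disc $D_n$. These
discs lie in the open right half-plane and shrink to the origin, so
$\ind U=\infty$. Proposition~\ref{P:unst} completes the proof.
\end{proof}

\section{Appendix}

We show that in the class \eqref{class} an infinite instability index forces the
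circulation $2\pi\mu_\infty$ to take special values.

\begin{prop}\label{P:quant}
Let a vortex $U$ satisfy \eqref{class} and let $\ind U=\infty$. Then
\begin{equation}\label{quant}
|\mu_\infty|=\frac{2n}j\sqrt{n^2-j^2}\quad\text{for some integers }n>j\ge1.
\end{equation}
In particular, $\mu_\infty\ne0$, and $U$ has infinite energy.
\end{prop}

\begin{proof}
By scaling we may assume that $\mu=\mu_\infty$ for $r\ge1$. The operator $L_U$
is real and commutes with rotations. It therefore suffices to consider
eigenfunctions $v=\nabla^\perp(\psi(r)e^{ij\theta})$ with $j\ge0$. Let
$w(r)e^{ij\theta}$ be the vorticity of $v$.

For $j=0$ we get $\lambda w=\Delta w$, so there are no unstable eigenvalues. For
$j\ge2$ the Cartesian components of $v$ contain only the angular harmonics
$j\pm1$. Since $|\nabla U|\le Cr^{-2}$, we have
$$
\re\lambda\,\|v\|_{L^2}^2+\|\nabla v\|_{L^2}^2\le
C\int_{\R^2}\frac{|v|^2}{r^2}\,dx\le\frac C{(j-1)^2}\|\nabla v\|_{L^2}^2.
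$$
Hence only finitely many $j$ contribute to $\ind U$. For one of them, $j\ge1$,
the unstable eigenvalues accumulate at $0$. We fix this $j$.

The function $\psi$ solves an ordinary differential equation of order four. Its
solutions for which $v$ is smooth at the origin form a two-dimensional space.
This space has a basis that is entire in $\lambda$: near $r=0$ one takes
$\psi=r^j$ and the power series $\psi=O(r^{j+2})$ with
$w=\kappa^{-j}I_j(\kappa r)$.

The solutions for which $v$ belongs to $H^2$ near infinity also form a
two-dimensional space. For $r\ge1$ it is spanned by $r^{-j}$ and
$$
\psi=-\frac1{2j}\Bigl(r^j\int_r^\infty\rho^{1-j}w\,d\rho
+r^{-j}\int_1^r\rho^{1+j}w\,d\rho\Bigr),\qquad w=K_\zeta(kr),
$$
where now $\zeta=\sqrt{j^2+ij\mu_\infty}$. The unstable eigenvalues are the
zeros of the determinant of the Cauchy data of these four solutions at $r=1$.
This determinant has the form
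$$
D=P_1(\lambda)K_\zeta(k)+P_2(\lambda)\,k\frac{dK_\zeta}{dk}(k)
+P_3(\lambda)\,k^{j-2}\int_k^\infty z^{1-j}K_\zeta(z)\,dz
$$
with entire $P_1,P_2,P_3$. It does not vanish identically, because the unstable
spectrum is discrete.

If $\mu_\infty=0$, then $\zeta=j$ and $D=R_1(k)+R_2(k)\ln k$, where $R_1$ and
$R_2$ are meromorphic at $k=0$. As $k\to0$, such a function is asymptotic to a
non-zero multiple of $k^d$ or of $k^d\ln k$ for some integer $d$. Its zeros
cannot accumulate at $0$. Thus $\mu_\infty\ne0$.

Consequently $\zeta$ is not real. The series for $K_\zeta$ and termwise
integration give
$$
D=k^{-\zeta}Q_1(\lambda)+k^{\zeta}Q_2(\lambda)+k^{j-2}Q_3(\lambda)
$$
with entire $Q_1,Q_2,Q_3$. The leading exponents of $k$ in the non-zero summands
belong to $-\zeta+2\mathbb Z$, $\zeta+2\mathbb Z$ and $\mathbb Z$, respectively.
If $\re\zeta$ were not an integer, these exponents would have distinct real
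parts. One summand would then dominate as $k\to0$, $|\arg k|\le\pi/4$, and again
the zeros could not accumulate. Hence $\re\zeta=n\in\mathbb N$. The relation
$\zeta^2=j^2+ij\mu_\infty$ now gives $(\im\zeta)^2=n^2-j^2$ and
$j\mu_\infty=2n\im\zeta$, which is \eqref{quant}.
\end{proof}

\begin{rem}
The value $\mu_*=12\sqrt2$ corresponds to $j=1$, $n=3$. We do not know which of
the other values \eqref{quant} occur. Nor do we know whether a non-circular flow
can combine finite energy, a compactly supported force and an infinite
instability index.
\end{rem}

\end{document}
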